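\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tmk}{\mathcal{T}_{m,\vec k}}

\title{Classifying Semitoric Fans by Inserting and Deleting Mediants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kane, Palmer and Pelayo proved that four transformations suffice to bring any semitoric fan to a standard form, by solving equations in the universal cover of ${\rm SL}_2(\R)$. We give a one-page proof which uses only two elementary facts about bases of $\Z^2$. We also give a short proof of their second main theorem, that the moduli space of semitoric systems with a given number of focus-focus points and a given twisting index class is path-connected. The path is a single Minkowski sum, and the same formula covers compact and noncompact systems.
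\end{abstract}

\section{Introduction}

A smooth compact toric surface is encoded by its fan, a cycle of lattice vectors going once around the origin in which neighbors form a basis of $\Z^2$. Blowing up a fixed point inserts between two neighbors their sum, or \emph{mediant}. The classification of these fans up to blowups is classical \cite{CLS,Fulton,Oda}.

Semitoric integrable systems, classified by Pelayo and V\~u Ng\d{o}c \cite{PVN09,PVN11}, generalize four-dimensional toric systems by allowing focus-focus singularities. Kane, Palmer and Pelayo \cite{KPP} introduced the corresponding \emph{semitoric fans}, in which some pairs of neighbors obey a condition twisted by the monodromy. They proved two main theorems, and the purpose of this paper is to give simpler proofs of both.

\begin{Theorem}[{\cite[Theorem 1.1]{KPP}}]\label{thm_A}
Up to a shear, finitely many applications of the four fan transformations bring every semitoric fan to a standard one.
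\end{Theorem}

The detailed version is Theorem~\ref{thm_fan}. The proof in \cite{KPP} encodes a fan as a word in ${\rm SL}_2(\Z)$. Following Poonen and Rodriguez-Villegas \cite{PRV}, it lifts the word to the universal cover of ${\rm SL}_2(\R)$. It then shortens the word by a case analysis, which rests on winding numbers, the action of ${\rm PSL}_2(\Z)$ on the projective line, and the list of toric fans with at most four vectors. The sequel \cite{KPPmin} develops the same method to find minimal models. We know of no other proof in the literature.

Our proof needs none of these tools. Instead of shortening the fan, we first enlarge it until it contains every vector of the standard fan, and then delete all the other vectors. We keep the preliminary normalization of \cite[Lemma~5.5 and Proposition~5.6(1)]{KPP}, which is Steps 1--3 of Section~\ref{sec_semitoric}. The remainder of their argument is replaced by Lemmas~\ref{lem_insert} and~\ref{lem_delete}. These lemmas are not new. They are the basic properties of the Stern--Brocot construction, and they underlie the factorization of birational maps of toric surfaces (see \cite{Oda} and \cite[Section~10.4]{CLS}). Our contribution is to observe that they suffice in the semitoric case.

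\begin{Theorem}[{\cite[Theorem 1.2]{KPP}}]\label{thm_B}
In the moduli space of simple semitoric systems, with the topology of \cite{Palmer}, the systems with a given number of focus-focus points and a given twisting index class form a path-connected set.
\end{Theorem}

The detailed version is Theorem~\ref{thm_connect}. In \cite{KPP} it is deduced from Theorem~\ref{thm_A} by realizing each transformation as a deformation of polygons, with two further constructions for noncompact polygons having finitely or infinitely many vertices. We write down the path directly, without using Theorem~\ref{thm_A}.

The idea of joining polytopes by Minkowski sums through a common unimodular refinement is due to Pelayo and Santos \cite{PS}. They used it to extend the connectivity theorem of \cite{PPRS} for compact toric manifolds to all dimensions. To apply it here we straighten the corners created by the focus-focus points, much as in the construction of the helix in \cite{KPPmin}, and we use a continuous family of refinements to reach noncompact polygons.

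As noted in \cite{KPP}, systems with one focus-focus point form a single twisting index class, which gives the following.

\begin{Corollary}
A path in the moduli space joins any semitoric system with exactly one focus-focus point to the Jaynes--Cummings system.
\end{Corollary}

Section~\ref{sec_results} contains the definitions and the precise statements. Section~\ref{sec_setup} proves the two lemmas, and Section~\ref{sec_semitoric} proves Theorem~\ref{thm_A}. Section~\ref{sec_symplectic} proves Theorem~\ref{thm_B}. Its only non-elementary input is the Pelayo--V\~u Ng\d{o}c classification, through which the topology is defined.

\section{Fans, symplectic geometry, and mediants}\label{sec_results}

\subsection{Semitoric fans}

The definitions are those of \cite{KPP}. Let $T(x,y)=(x+y,y)$. A pair $(v,w)$ of primitive vectors of $\Z^2$ is \emph{on the top boundary} if both vectors lie in the open lower half-plane. The name refers to the inward normals of a polygon.

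\begin{Definition}
A \emph{semitoric fan} is a cycle of $d\geq3$ primitive vectors, arranged counter-clockwise once around the origin, in which every pair $(v,w)$ of consecutive vectors, called a \emph{corner}, carries one of three labels and satisfies the corresponding condition:
\begin{enumerate}\itemsep=0pt
\item[1)] \emph{Delzant}: $\det(v,w)=1$;
\item[2)] \emph{hidden}: $(v,w)$ is on the top boundary and $\det(v,Tw)=1$;
\item[3)] \emph{fake}: $(v,w)$ is on the top boundary and $\det(v,Tw)=0$, that is, $v=Tw$.
\end{enumerate}
The \emph{defect} is the number of hidden and fake corners.
\end{Definition}

We have $\det(v,w)=\det(v,Tw)+v_2w_2$, where $v_2,w_2$ are the second coordinates. So every corner has positive determinant, and the cones spanned by the corners tile the plane.

\begin{Definition}\label{def_moves}
Let $u_0=(0,-1)$, $u_1=(1,0)$, $u_2=(c,1)$ and $u_3=(-1,0)$. The \emph{standard semitoric fan of defect $c\geq 0$} is
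\[
(u_0,\ u_1,\ u_2,\ u_3,\ T^cu_0,\ T^{c-1}u_0,\ \dots,\ Tu_0),
\]
with its first four corners Delzant and the other $c$ fake. The \emph{four fan transformations} are as follows.
\begin{enumerate}\itemsep=0pt
\item[(a)] A \emph{corner chop} replaces a Delzant corner $(v,w)$ by $(v,v+w,w)$, with both corners Delzant.
\item[(b)] A \emph{reverse corner chop} is the inverse of (a).
\item[(c)] \emph{Removing a hidden corner} $(v,w)$ replaces it by $(v,Tw,w)$, a Delzant corner followed by a fake one.
\item[(d)] \emph{Commuting} applies to a fake corner $(v,v')$ followed by a Delzant corner $(v',w)$ on the top boundary. It replaces $(v,v',w)$ by $(v,Tw,w)$, a Delzant corner followed by a fake one.
\end{enumerate}
\end{Definition}

Each transformation yields a semitoric fan of the same defect. This is clear for (a) and (b). In (c) we have $\det(v,Tw)=1$ by hypothesis, and in (d) we have $\det(v,Tw)=\det(Tv',Tw)=1$. In both cases $v,Tw,w$ lie in the open lower half-plane and have positive successive determinants, so they are in counter-clockwise order. Note also that $T$ acts on semitoric fans and commutes with all four transformations.

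\begin{Theorem}[{\cite[Theorem 2.14]{KPP}}]\label{thm_fan}
Given a semitoric fan of defect $c$, a finite sequence of the transformations {\rm (a)--(d)} takes it to the image of the standard fan of defect $c$ under a power of $T$.
\end{Theorem}

As in \cite{KPP}, the inverses of (c) and (d) are not allowed. The proof shows in addition that all reverse corner chops can be left to the end.

\subsection{Semitoric systems}

A \emph{semitoric system} is an integrable system $(J,H)$ on a connected symplectic $4$-manifold such that $J$ is proper and generates an effective circle action, and all singularities are non-degenerate without hyperbolic blocks. It is \emph{simple} if no level set of $J$ contains two focus-focus points. Isomorphisms are symplectomorphisms that pull back $(J',H')$ to $(J,f(J,H))$, with $f$ smooth and $\partial f/\partial H>0$.

Let $\Tmk$ be the space of isomorphism classes of simple semitoric systems with $m$ focus-focus points in the twisting index class of $\vec k\in\Z^m$. This class and the topology are recalled in Section~\ref{sec_invariants}.

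\begin{Theorem}[{\cite[Theorem 2.19]{KPP}}]\label{thm_connect}
For all $m\geq0$ and $\vec k\in\Z^m$, the space $\Tmk$ is path-connected.
\end{Theorem}

The whole moduli space is topologized as the disjoint union of the distinct spaces $\Tmk$, so these are its connected components.

\section{Arithmetic set-up: inserting and deleting vectors}\label{sec_setup}

\begin{Lemma}[Insertion]\label{lem_insert}
If a primitive vector $p$ lies in the cone of a Delzant corner of a semitoric fan, then finitely many corner chops inside that cone make $p$ a vector of the fan.
\end{Lemma}

\begin{proof}
Call the corner $(v,w)$ and write $p=av+bw$ with integers $a,b\geq0$. If $ab=0$, then $p$ is $v$ or $w$. Otherwise chop the corner. Since
\[
p=(a-b)v+b(v+w)=a(v+w)+(b-a)w,
\]
the vector $p$ lies in the cone of one of the two new Delzant corners, and the sum of its coefficients there is $\max(a,b)<a+b$. Conclude by induction on this sum.
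\end{proof}

\begin{Lemma}[Deletion]\label{lem_delete}
Let $v,w$ be vectors of a semitoric fan with $\det(v,w)=1$, and suppose that all corners on the counter-clockwise way from $v$ to $w$ are Delzant. Then the vectors strictly between $v$ and $w$ can all be deleted by reverse corner chops.
\end{Lemma}

\begin{proof}
We use induction on the number of vectors strictly between $v$ and $w$, which we may assume is positive. Give $av+bw$ the weight $a+b$. Then $v$ and $w$ have weight $1$, and lattice vectors strictly between them have weight at least $2$.

Suppose that $v+w$ is not a vector of the fan. Then it is interior to the cone of a Delzant corner $(p,q)$ on the way from $v$ to $w$, so it is a combination of $p$ and $q$ with positive integer coefficients. At least one of $p,q$ is strictly between $v$ and $w$. Hence $v+w$ has weight at least $3$, whereas its weight is $2$.

So $v+w$ is a vector of the fan. Apply the induction hypothesis to $(v,v+w)$ and to $(v+w,w)$, and then delete $v+w$.
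\end{proof}

\section{Semitoric fans}\label{sec_semitoric}

\begin{proof}[Proof of Theorem~\ref{thm_fan}]
\emph{Step 1.} Remove all hidden corners. There are now $c$ fake corners, and the rest are Delzant. The cone of a fake corner contains no nonzero vector with $y\geq0$, so Lemma~\ref{lem_insert} can insert any primitive vector with $y\geq0$.

\emph{Step 2.} Insert $u_1=(1,0)$. The corner ending at $u_1$ is not on the top boundary, so it is Delzant and its first vector is $(k,-1)$ for some $k\in\Z$. The map $T^k$ sends this vector to $u_0$, fixes $u_1$, and commutes with the transformations. We may therefore assume that $(u_0,u_1)$ is a corner.

\emph{Step 3.} The vectors in the open lower half-plane form a consecutive block, which ends at $u_0$ and contains all the fake corners. Whenever a fake corner is followed by a Delzant corner within the block, commute them. This keeps the ends of the block fixed and advances one fake label by one place, so the process stops. The fake corners are then the last $c$ corners of the block, which therefore ends with $T^cu_0,\dots,Tu_0,u_0$.

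\emph{Step 4.} Insert $u_2$ and $u_3$. The fan now contains every vector of the standard fan. All its other vectors lie on the way from $u_1$ through $u_2$ and $u_3$ to $T^cu_0=(-c,-1)$, where every corner is Delzant. Since
\[
\det(u_1,u_2)=\det(u_2,u_3)=\det(u_3,T^cu_0)=1,
\]
three applications of Lemma~\ref{lem_delete} delete these other vectors and leave the standard fan.
\end{proof}

\begin{Example}
The fan $((0,1),(-1,-1),(1,-1))$ has defect $1$, with a hidden corner between its last two vectors. Step 1 inserts $(0,-1)$. Step 2 inserts $(1,0)$ and applies $T$, giving
\[
((0,-1),\ (1,0),\ (1,1),\ (-2,-1),\ (-1,-1)).
\]
Step 3 has nothing to do. Step 4 inserts $(-1,0)$ and deletes $(-2,-1)=(-1,0)+(-1,-1)$.
\end{Example}

\section{Application to symplectic geometry}\label{sec_symplectic}

\subsection{The invariants and the metric}\label{sec_invariants}

We follow the conventions of \cite[Section 6]{KPP}. A \emph{polygon} is a closed convex subset of $\R^2$ with nonempty interior whose boundary is a locally finite union of edges with rational directions. Polygons may be noncompact, but we require \emph{finite height}: each vertical section is compact or empty.

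A polygon $\De$ then contains no vertical ray, so it meets each strip $|x|\leq r$ in a compact set. Hence
\[
\De=\{(x,y) : x\in I,\ \beta(x)\leq y\leq\tau(x)\},
\]
where $I$ is a closed interval, the \emph{bottom} $\beta$ is convex, the \emph{top} $\tau$ is concave, and both are continuous and piecewise linear. Bounding $\tau$ above and $\beta$ below by affine functions shows that, for some $C$,
\[
\De\subset W_C:=\{(x,y): |y|\leq C(1+|x|)\}.
\]

Each vertex has a counter-clockwise pair $(v,w)$ of primitive inward normals, and we call the vertex Delzant, hidden or fake if $(v,w)$ satisfies the corresponding condition. A \emph{Delzant polygon} is a compact polygon all of whose vertices are Delzant.

\begin{Definition}
A \emph{primitive semitoric polygon} is a pair $(\De,\la)$, where $\De$ is a polygon and $\la=(\la_1<\dots<\la_m)$ is a list of interior points of $I$, such that each $(\la_j,\tau(\la_j))$ is a hidden or fake vertex and all other vertices are Delzant.
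\end{Definition}

The classification theorem \cite{PVN09}, \cite[Theorem 4.6]{PVN11} states that isomorphism classes of simple semitoric systems with $m$ focus-focus points are in bijection with lists consisting of:
\begin{enumerate}\itemsep=0pt
\item[1)] the orbit of a primitive semitoric polygon $(\De,\la)$, labeled by a vector $\vec k\in\Z^m$, under a group $\{\pm1\}^m\times\Z$ of changes of cut directions and shears;
\item[2)] numbers $h_1,\dots,h_m$ with $0<h_j<\tau(\la_j)-\beta(\la_j)$;
\item[3)] real power series $S_1,\dots,S_m$ in $X,Y$ with no constant term and with the coefficient of $Y$ in $[0,2\pi)$.
\end{enumerate}
A system is in the \emph{twisting index class} of $\vec k$ if its orbit has a primitive representative labeled by $\vec k$. Thus, once $\vec k$ is fixed, every quadruple $(\De,\la,h,S)$ as above determines a point of $\Tmk$, and every point arises in this way.

To define the topology, fix a measure $\nu=g(x)\,dx\,dy$ such that $g$ is bounded and bounded away from $0$ on compact intervals and $\int(1+|x|)g(x)\,dx<\infty$. In particular $\nu(W_C)<\infty$. Fix also numbers $\delta_n>0$ with $\sum n\delta_n<\infty$. The distance between two series $A,A'$ is
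\[
d(A,A')=\sum_{p,q\geq0}\min\big(|A_{pq}-A'_{pq}|,\ \delta_{p+q}\big),
\]
where the difference of the coefficients of $Y$ is measured in $\R/2\pi\Z$. For $u\in\{0,1\}^m$ put
\[
\sigma^u_\la(x,y)=\Big(x,\ y+\sum_j u_j\max(x-\la_j,0)\Big).
\]
The topology of \cite{Palmer} on $\Tmk$ is induced by the distance
\begin{equation}\label{eqn_metric}
\sum_{u\in\{0,1\}^m}\nu\big(\sigma^u_\la(\De)\,\triangle\,\sigma^u_{\la'}(\De')\big)+\sum_{j=1}^m\big(|h_j-h'_j|+d(S_j,S'_j)\big),
\end{equation}
where $\triangle$ is the symmetric difference; see \cite[Section 6.2]{KPP}. When $m=0$, one also takes the infimum over the choice of representative. This can only decrease the distance, so in all cases it suffices to find paths that are continuous for \eqref{eqn_metric}.

\subsection{Straightening and smoothing polygons}

Let $\rho_\la(x)=\sum_j\max(x-\la_j,0)$. For a polygon $Q$ with top $\tau$, let $Q^+_\la$ and $Q^-_\la$ be the regions obtained by keeping the bottom and replacing $\tau$ by $\tau+\rho_\la$ and $\tau-\rho_\la$, respectively.

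For compact $Q$, let $[a(Q),b(Q)]$ be its projection to the $x$-axis, and let $L(Q)\geq0$ be the length of its section over $b(Q)$.

\begin{Lemma}\label{lem_straighten}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$1)$] If $(\De,\la)$ is a primitive semitoric polygon, then $\De^+_\la$ is convex, and so is a polygon.
\item[$2)$] Let $Q$ be a Delzant polygon with vertical edges at both ends, and suppose that
\begin{equation}\label{eqn_linear}
a(Q)<\la_1<\dots<\la_m<b(Q),\qquad L(Q)>\sum_j\big(b(Q)-\la_j\big).
\end{equation}
Then $(Q^-_\la,\la)$ is a primitive semitoric polygon.
\end{enumerate}
\end{Lemma}

\begin{proof}
A top edge of slope $\mu=p/q$, in lowest terms with $q>0$, has inward normal $n(\mu)=(p,-q)$. We have $Tn(\mu)=n(\mu-1)$, and $\det(n(\mu),n(\mu'))$ has the sign of $\mu'-\mu$. In both parts, let $\mu$ and $\mu'$ be the slopes of the top of the given polygon just to the right and just to the left of $\la_j$.

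1) The hidden or fake condition gives $\det(n(\mu),Tn(\mu'))\geq0$, that is, $\mu+1\leq\mu'$. The slope of $\rho_\la$ jumps by $1$ at each $\la_j$ and nowhere else, so $\tau+\rho_\la$ is concave.

2) The new top $\tau-\rho_\la$ is concave. By \eqref{eqn_linear} it is strictly above the bottom at both ends, and hence everywhere. So $Q^-_\la$ is a polygon with vertical edges at both ends.

Over a point having exactly $j$ of the $\la_i$ to its left, the normal to the top is changed by $T^j$. This map preserves determinants and fixes the normals $\pm(1,0)$ of the vertical edges. So all vertices other than the top points over the $\la_j$ remain Delzant.

At $\la_j$ the new slopes are $\mu-j<\mu'-j+1$. There is thus a vertex, with normals $v=T^jn(\mu)$ and $w=T^{j-1}n(\mu')$, and
\[
\det(v,Tw)=\det(n(\mu),n(\mu')).
\]
This is $1$ if $Q$ has a vertex there and $0$ if it does not, so the new vertex is hidden or fake.
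\end{proof}

In a Minkowski sum of compact polygons or segments, the face in any direction is the sum of the faces of the summands in that direction. Consequently the set of edge normals of a sum is the union of those of the summands, and the functions $a,b,L$ are linear under Minkowski combinations with positive coefficients.

For real $s>1$, let $V_s$ be the set of primitive vectors of Euclidean length less than $s$. Define the Minkowski sum of segments
\[
Z_s=s^{-5}\sum_{p=(p_1,p_2)\in V_s,\ p_1\leq0}(s-|p|)\,[0,p].
\]
Each new segment enters the sum with length zero, so $Z_s$ is continuous in $s$ for the Hausdorff metric. There are at most $9s^2$ terms, so $Z_s$ lies within distance $9/s$ of the origin. Moreover
\begin{equation}\label{eqn_Z}
a(Z_s)<0,\qquad b(Z_s)=0,\qquad L(Z_s)>0.
\end{equation}

\begin{Lemma}\label{lem_farey}
If $K$ is a compact polygon whose primitive edge normals lie in $V_s$, then $K+Z_s$ is a Delzant polygon with vertical edges at both ends.
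\end{Lemma}

\begin{proof}
The set $V_s$ is invariant under quarter turns. It is therefore the set of primitive edge normals of $Z_s$, and hence of $K+Z_s$. It contains $\pm(1,0)$ and $\pm(0,1)$.

It remains to see that consecutive vectors $v,w\in V_s$ have determinant $1$, which is the classical property of Farey fractions \cite[Chapter III]{HW}. The triangle with vertices $0,v,w$ lies in the open disk of radius $s$. Any lattice point of it other than the vertices would be a positive multiple of an element of $V_s$ strictly between $v$ and $w$. So there is no such point, and the triangle has area $1/2$ by Pick's formula.
\end{proof}

\subsection{The connectivity of the moduli space}

\begin{Proposition}\label{prop_path}
Any two primitive semitoric polygons $(\De_0,\la^0)$ and $(\De_1,\la^1)$ with the same $m$ belong to a family $(\De_t,\la^t)$, $t\in[0,1]$, of primitive semitoric polygons such that:
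\begin{enumerate}\itemsep=0pt
\item[$1)$] for each $u\in\{0,1\}^m$, the set $\sigma^u_{\la^t}(\De_t)$ is continuous in $t$ for the $\nu$-measure of the symmetric difference;
\item[$2)$] for each $j$, the length $\ell_j(t)$ of the section of $\De_t$ over $\la^t_j$ is continuous in $t$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{The family.} For $i=0,1$ let $P_i=(\De_i)^+_{\la^i}$, which is a polygon by Lemma~\ref{lem_straighten}(1), and let $P_i[r]=P_i\cap\{|x|\leq r\}$. Fix $R>1$, larger than all $|\la^i_j|$, such that the strip $|x|<R$ meets the interiors of $P_0$ and $P_1$. For $0<t<1$ put
\[
r(t)=R+\frac1{\sqrt{t(1-t)}},\qquad K_t=(1-t)P_0[r(t)]+tP_1[r(t)].
\]
As $t$ ranges over a compact subinterval of $(0,1)$, only finitely many normals occur among the $K_t$. We can therefore choose a continuous function $s(t)\geq r(t)$ on $(0,1)$ such that $V_{s(t)}$ contains the primitive edge normals of $K_t$. Set $Q_0=P_0$, $Q_1=P_1$, and $Q_t=K_t+Z_{s(t)}$ for $0<t<1$. Our family is
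\[
\la^t=(1-t)\la^0+t\la^1,\qquad \De_t=(Q_t)^-_{\la^t}.
\]
It takes the required values at $t=0$ and $t=1$.

Let $0<t<1$. The top of $P_i$ is at least $\rho_{\la^i}$ above its bottom. So $(P_i[r(t)],\la^i)$ satisfies \eqref{eqn_linear} with the inequality for $L$ weakened to $\geq$. These conditions are linear, so they hold for $(K_t,\la^t)$. By \eqref{eqn_Z}, the pair $(Q_t,\la^t)$ then satisfies \eqref{eqn_linear} itself. Lemmas~\ref{lem_farey} and~\ref{lem_straighten}(2) show that $(\De_t,\la^t)$ is a primitive semitoric polygon.

\emph{Continuity of $Q_t$.} Write $\one_A$ for the indicator function of $A$. We claim that:
\begin{enumerate}\itemsep=0pt
\item[(i)] all the $Q_t$ lie in a single $W_C$;
\item[(ii)] if $t\to t_0$ in $[0,1]$ and $z_t\to z\notin\partial Q_{t_0}$, then $\one_{Q_t}(z_t)\to\one_{Q_{t_0}}(z)$.
\end{enumerate}
On $(0,1)$ the compact convex sets $Q_t$ vary continuously in the Hausdorff metric, which gives (ii) for $0<t_0<1$. For $0<t\leq1/2$ write
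\[
Q_t=(1-t)P_0[r(t)]+E_t,\qquad E_t=tP_1[r(t)]+Z_{s(t)}.
\]
Since $P_1$ lies in some $W_C$, the set $E_t$ is within distance $O(tr(t)+1/s(t))=O(\sqrt t)$ of the origin. Now $P_0$ also lies in some $W_C$, we have $(1-t)W_C\subset W_C$, and adding a bounded set only enlarges $C$. This gives (i) for $t\leq1/2$.

Next, $z_t\in Q_t$ if and only if the set $(z_t-E_t)/(1-t)$ meets $P_0[r(t)]$. As $t\to0$, this nonempty set shrinks to $z$ and $r(t)\to\infty$. For small $t$ it is therefore contained in $P_0[r(t)]$ if $z$ is interior to $P_0$, and disjoint from $P_0[r(t)]$ if $z\notin P_0$. This gives (ii) for $t_0=0$. The argument for $t\geq1/2$ is symmetric.

\emph{Continuity of $\De_t$.} Because $\rho_{\la^t}\geq0$, we have
\[
\one_{\De_t}(x,y)=\one_{Q_t}(x,y)\cdot\one_{Q_t}\big(x,\ y+\rho_{\la^t}(x)\big).
\]
Let $t\to t_0$, $x_t\to x$ and $e_t\to e$, where $x$ is not an endpoint of the projection of $Q_{t_0}$. The vertical line over $x$ meets $\partial Q_{t_0}$ in at most two points, so (ii) gives
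\begin{equation}\label{eqn_pointwise}
\one_{\De_t}(x_t,y+e_t)\to\one_{\De_{t_0}}(x,y+e)\qquad\text{for all but finitely many }y.
\end{equation}
Taking $x_t=x$ and $e_t=-\sum_ju_j\max(x-\la^t_j,0)$ shows that the indicator functions of the sets $\sigma^u_{\la^t}(\De_t)$ converge almost everywhere. By (i) these sets lie in a single $W_{C'}$, which has finite $\nu$-measure. Dominated convergence proves~1).

Taking $x_t=\la^t_j$ and $e_t=0$ in \eqref{eqn_pointwise} and integrating in $y$ proves~2), again by (i) and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_connect}]
Represent two points of $\Tmk$ by quadruples $(\De_i,\la^i,h^i,S^i)$, $i=0,1$, both labeled by $\vec k$. Take $(\De_t,\la^t)$ from Proposition~\ref{prop_path} and keep the label $\vec k$. Interpolate the series, and the relative heights as in \cite{KPP}:
\[
S^t_j=(1-t)S^0_j+tS^1_j,\qquad
h^t_j=\Big((1-t)\frac{h^0_j}{\ell_j(0)}+t\frac{h^1_j}{\ell_j(1)}\Big)\ell_j(t).
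\]
The conditions on the series are convex, and $0<h^t_j<\ell_j(t)$. So each quadruple $(\De_t,\la^t,h^t,S^t)$ determines a point of $\Tmk$.

The polygon and height terms of \eqref{eqn_metric} are continuous along this path by Proposition~\ref{prop_path}. The series terms are continuous by dominated convergence, since $\sum_{p,q}\delta_{p+q}<\infty$. Hence the path is continuous, and it joins the two given points.
\end{proof}

\end{document}
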